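\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\X}{\mathcal{X}^{(\beta)}_{k,\gamma}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title[Ricci flow on manifolds with boundary]{A short proof of Chow's theorems on Ricci flow on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.-K.~A.~Chow proved that every smooth metric on a compact manifold with boundary is the initial value of an essentially unique Ricci flow whose boundary is totally geodesic at positive times. He also proved that this flow preserves several curvature conditions when the initial boundary is suitably convex. We give a short proof of all of these results, together with the underlying existence and uniqueness theorems for H\"older continuous metrics on closed manifolds. Existence, uniqueness and preservation of curvature each follow from one scalar differential inequality. We use no weighted linear theory, no earlier result on flows from rough data, and no gluing theorem.
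\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the Ricci flow on compact manifolds with boundary. On a closed manifold the flow can be started from any smooth metric \cite{Ham82,DeT}. It preserves positivity of the scalar curvature and of the curvature operator \cite{Ham82,Ham86}, as well as the conditions PIC, PIC1 and PIC2 \cite{BS,Ngu,Wil}.

In the presence of a boundary, short-time existence was established by Shen \cite{Shen} for umbilic boundaries, and by Pulemotov \cite{Pul} and Gianniotis \cite{Gia} for other boundary value problems. Chow \cite{Chow} showed that one can start from any smooth metric and make the boundary totally geodesic at once, and that the resulting flow respects the curvature conditions above. He obtained it as a flow on the doubled manifold, where the initial metric is in general only Lipschitz. Our purpose is to give a much shorter proof of his five main theorems, which we now state.

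Fix a smooth background metric $\hat g$, an exponent $\alpha\in(0,1)$ and a number $\Lambda\ge1$. We call a metric $g_0$ \emph{$\Lambda$-controlled} if
\[
\Lambda^{-1}\hat g\le g_0\le\Lambda\hat g\qquad\text{and}\qquad\|g_0\|_{C^\alpha}\le\Lambda .
\]
The dependence of constants on a lower bound for $g_0$ is implicit in \cite{Chow}. Small round spheres show that it cannot be avoided. The weighted H\"older spaces $\X$ are those of \cite{Chow} and are recalled in Section 2.

\begin{mtheorem}
Let $M$ be closed and let $g_0$ be a $\Lambda$-controlled metric. There are a time $T=T(M,\hat g,\alpha,\Lambda)>0$, a $C^{1,\alpha}$ diffeomorphism $\psi$ of $M$, and a smooth Ricci flow $g(t)$, $0<t\le T$, which extends continuously to $g(0)=\psi^*g_0$ and satisfies
\[
\|g\|_{\X(M\times[0,T])}\le K(M,\hat g,\alpha,\Lambda,k)
\]
for all $k\ge2$ and $0<\gamma<\beta\le\alpha$.
\end{mtheorem}

\begin{mtheorem}
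Let $M$ be closed, let $g_0$ be a $C^\alpha$ metric, and let $k\ge2$ and $0<\gamma<\beta<1$. For $i=1,2$, let $g^i\in\X(M\times[0,T'])$ be a Ricci flow with $g^i(0)=(\psi^i)^*g_0$, where $\psi^i$ is a $C^1$ diffeomorphism. Then $\varphi=(\psi^1)^{-1}\circ\psi^2$ is a $C^{k+1}$ diffeomorphism, and $g^2(t)=\varphi^*g^1(t)$ for all $t\in[0,T']$.
\end{mtheorem}

Now let $(M,g_0)$ be a smooth compact Riemannian manifold with boundary. A collar $\partial M\times[0,r_0)$, with second coordinate $r$, determines a smooth structure on the double $\tilde M$. The double of a metric is continuous exactly when $\partial_r$ is orthogonal to $\partial M$ along $\partial M$, and we then say that the collar is \emph{adapted} to that metric. Fix a collar adapted to $g_0$ and a smooth reflection-invariant background metric $\hat g$ on $\tilde M$.

\begin{mtheorem}
If $g_0$ is $\Lambda$-controlled, then Main Theorem 1 holds on the manifold with boundary $M$, and $\partial M$ is totally geodesic for $g(t)$ when $t>0$. The double of $g(t)$ is smooth for $t>0$ and obeys the same $\X$ bounds on $\tilde M\times[0,T]$. The double of $\psi$ is a $C^{1,\alpha}$ diffeomorphism of $\tilde M$.
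\end{mtheorem}

By a \emph{canonical solution} we mean any pair $(g,\psi)$ with the following properties: $\psi$ is a $C^1$ diffeomorphism of $M$, and $g$ is a Ricci flow on $M$ with $g(0)=\psi^*g_0$ whose double lies in $\X(\tilde M\times[0,T'])$ for some $k\ge2$ and $0<\gamma<\beta<1$.

\begin{mtheorem}
Let $(g^1,\psi^1)$ and $(g^2,\psi^2)$ be canonical solutions with the same $k$ and $T'$. Then $\varphi=(\psi^1)^{-1}\circ\psi^2$ and its double are $C^{k+1}$ diffeomorphisms, and $g^2(t)=\varphi^*g^1(t)$ for all $t\in[0,T']$.
\end{mtheorem}

To state the last result we fix the terminology for curvature.

\begin{definition}\label{def:curv}
Regard a curvature tensor $R$ as a bilinear form on complex two-vectors. Each of the following conditions requires $R(\omega,\bar\omega)>0$ for all nonzero $\omega$ in a set $\mathcal S$.
\begin{itemize}
\item Positive curvature operator: $\mathcal S$ consists of all two-vectors.
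\item PIC2: $\mathcal S$ consists of all $z\wedge w$.
\item PIC1: $\mathcal S$ consists of all $z\wedge w$ with $g(z,z)g(w,w)=g(z,w)^2$.
\item PIC: $\mathcal S$ consists of all $z\wedge w$ with $g(z,z)=g(w,w)=g(z,w)=0$.
\end{itemize}
Let $A$ be the second fundamental form of $\partial M$, with the sign for which $A>0$ on a Euclidean ball. The boundary is \emph{convex} if $A\ge0$, \emph{two-convex} if $A(x,x)+A(y,y)\ge0$ for all orthonormal $x,y$, and \emph{mean-convex} if $\operatorname{tr}A\ge0$.
\end{definition}

\begin{mtheorem}
Let $(g,\psi)$ be a canonical solution. Each of the following conditions holds for $g(t)$ at all positive times, provided that it holds for $g_0$ and that the boundary of $(M,g_0)$ is as indicated:
\begin{itemize}
\item[(a)] positive curvature operator, PIC1 or PIC2, with convex boundary;
\item[(b)] PIC, with two-convex boundary;
\item[(c)] positive scalar curvature, with mean-convex boundary.
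\end{itemize}
\end{mtheorem}

These statements contain those of \cite{Chow}; for Main Theorem 3 take $\alpha$ to be the exponent called $\beta+\eps$ there. They also allow the endpoint $\beta=\alpha$, and one smooth flow serves for every $k$.

The proof in \cite{Chow} builds a linear theory in weighted spaces and runs two contraction arguments in it. For Main Theorem 5 it invokes a separate construction \cite{ChowP} of approximating metrics that satisfy the curvature conditions. Parts of the results can also be reached through the theory of flows from continuous metrics, due to Simon \cite{Sim}, Koch and Lamm \cite{KL} and Burkhardt-Guim \cite{BG}; the last paper includes a uniqueness theorem. For curvature, one combines that theory with gluing theorems such as those of Schlichting \cite{Sch} and Frerichs \cite{Fre}. See \cite{SimS} for a survey. We use none of these results. Our argument has three steps.

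\emph{Existence.} Along a smooth Ricci--DeTurck flow we apply the maximum principle to $|g-b|^2+ct|\hn g|^2$, where $b$ is the initial metric mollified at the scale at which we want an estimate. This gives the sharp H\"older rates directly. In particular $|\Rm|\le Ct^{\alpha/2-1}$, which is integrable in time, and this integrability drives the other two steps. Bernstein estimates for this flow go back to Shi \cite{Shi} and Simon \cite{Sim}. Improved decay rates under Sobolev or Morrey hypotheses are also known; see \cite{LL}.

\emph{Uniqueness.} We start a harmonic map heat flow $f$ between the two Ricci flows at a small positive time, from a smooth map. One Bochner inequality for $|f^*g-g'|^2$ shows both that $f$ stays almost isometric and that it hardly moves. The use of this flow for uniqueness is due to Hamilton \cite{Ham95}. Almost isometries between Ricci flows are studied in \cite{BK}, and the device of starting at a positive time appears, for instance, in the work of Flower, Lee and Schulze \cite{FLS}.

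\emph{Curvature.} We smooth the doubled metric by rounding off the function $|r|$. This may violate the curvature condition, but only by a bounded amount on a thin strip. An $L^2$ estimate for the distance from the curvature to the relevant cone shows that the violation disappears in the limit. For scalar curvature this strategy is due to McFeron and Sz\'ekelyhidi \cite{MS}, who used a smoothing of Miao \cite{Miao}. Pointwise estimates for $\Rm$ plus a multiple of the identity appear in \cite{Ric,BCW}. Our argument applies to every invariant convex cone with the identity in its interior (Theorem \ref{thm:cone}), under a boundary condition that also occurs in \cite{Fre}.

Section 2 lists the classical facts that we use. The a priori estimate is in Section 3, the Ricci flow is constructed in Section 4, and uniqueness is proved in Section 5. Section 6 contains the curvature estimate and the proofs of the Main Theorems.

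\section{Definitions and Notation}

In Sections 2--5, $M$ is a closed manifold of dimension $n\ge2$. We write $\hn$ for the connection of $\hat g$, and $*$ for contractions with respect to $\hat g$. H\"older seminorms are taken in a fixed finite atlas. Our sign convention makes $R(x,y,x,y)$ the sectional curvature for orthonormal $x,y$. With $M_\sigma=M\times[\sigma/2,\sigma]$, the space $\X(M\times[0,T])$ is defined by the norm
\[
\|u\|_{C^{\beta,\beta/2}(M\times[0,T])}+\sum_{m=1}^k\Big(\sup_{0<\sigma\le T}\sigma^{\frac{m-\beta}2}|\hn^mu|_{0;M_\sigma}+\sup_{0<\sigma\le T}\sigma^{\frac{m-\beta+\gamma}2}[\hn^mu]_{\gamma,\frac\gamma2;M_\sigma}\Big).
\]
We never solve an equation in this space. We only verify membership, using the pointwise bounds
\begin{gather}
|u|\le C_0,\qquad|\hn^mu|\le C_mt^{\frac{\alpha-m}2}\quad(m\ge1),\label{space}\\
|\partial_t\hn^mu|\le C_mt^{\frac{\alpha-m}2-1}\quad(m\ge0).\label{time}
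\end{gather}
For $t\le1$, the Leibniz rule shows that \eqref{space} is preserved under products. It also shows that \eqref{space} implies \eqref{time} for a uniformly positive solution of the Ricci flow or of the Ricci--DeTurck flow \eqref{RDT}. Indeed, $\partial_t\hn^mg$ is then a sum of products $\hn^{i_1}g*\dots*\hn^{i_p}g$, with bounded coefficients, in which $i_1+\dots+i_p\le m+2$.

\begin{lemma}\label{lem:holder}
Let $T\le1$, and let $u$ be a smooth tensor on $M\times(0,T]$ satisfying \eqref{space} and \eqref{time}. Then $u$ extends continuously to $t=0$. For $0<\gamma<\beta\le\alpha$, its $\X$ norm is bounded in terms of $M,\hat g,\alpha,T,k$ and $C_0,\dots,C_{k+1}$.
\end{lemma}

\begin{proof}
Integrating \eqref{time} with $m=0$ gives $|u(x,t)-u(x,s)|\le C|t-s|^{\alpha/2}$. Let $x,y$ be points of a chart at distance $d$. If $d^2\le T$, we compare them at time $\tau=\max\{t,d^2\}$ and obtain
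\[
|u(x,t)-u(y,t)|\le C(\tau-t)^{\frac\alpha2}+Cd\,\tau^{\frac{\alpha-1}2}\le Cd^\alpha .
\]
If $d^2>T$, the same bound follows from $|u|\le C_0$. Finally, let $m\ge1$. Two values of $\hn^mu$ at points of $M_\sigma$ at parabolic distance $d$ differ by at most
\[
C\sigma^{\frac{\alpha-m}2}\min\{1,d/\sqrt\sigma\}\le C\sigma^{\frac{\beta-m-\gamma}2}d^\gamma.\qedhere
\]
\end{proof}

Besides the scalar maximum principle and elliptic regularity, we use four classical facts.

\smallskip
\noindent\textbf{(F1)} \cite{Ham82,DeT,Shi}. Put $W^k=g^{ij}(\Gamma^k_{ij}-\hat\Gamma^k_{ij})$ and $L=\partial_t-g^{ij}\hn_i\hn_j$. The Ricci--DeTurck equation $\partial_tg=-2\Ric(g)+\mathcal L_Wg$ has the form
\begin{equation}\label{RDT}
Lg=g^{-1}*g*\widehat{\Rm}+g^{-1}*g^{-1}*\hn g*\hn g .
\end{equation}
From a smooth metric it has a unique smooth solution for a short time. Pulling this solution back by the flow of $-W$ gives a Ricci flow. A smooth Ricci flow on a closed manifold can be continued as long as its curvature stays bounded.

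\smallskip
\noindent\textbf{(F2)} \cite{Lie}. Let $v$ be a bounded smooth solution of a uniformly parabolic scalar equation $\partial_sv-a^{ij}D_iD_jv=\phi$ on a cylinder. On a smaller cylinder with the same final time, the following estimates hold in parabolic H\"older norms. A bound for $\phi$ gives a H\"older bound for $v$ (Krylov--Safonov). If moreover $a^{ij}$ is bounded in a H\"older norm, so is $Dv$ (the $W^{2,1}_p$ estimate). Bounds for $a^{ij}$ and $\phi$ in $C^{m+\mu}$, with $0<\mu<1$, give a bound for $v$ in $C^{m+2+\mu}$ (Schauder).

\smallskip
\noindent\textbf{(F3)} Let $g(t)$ and $g'(t)$, $t\in[s,\tau]$, be metrics on closed manifolds $M$ and $N$. Suppose that $g$ is smooth, and that $g'$ and its first two spatial derivatives lie in $C^{\gamma,\gamma/2}$. From any smooth map $N\to M$, the harmonic map heat flow $\partial_tf=\Delta_{g'(t),g(t)}f$ has a short-time solution with $f,df\in C^{2+\gamma,1+\gamma/2}$. The solution continues as long as $|df|$ is bounded. This is the usual Schauder theory for semilinear systems \cite{ES,Lie}. It applies to $df$ as well as to $f$ because the coefficients, which involve $g'$ and its Christoffel symbols, have first spatial derivatives in $C^{\gamma,\gamma/2}$.

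\smallskip
\noindent\textbf{(F4)} In evolving orthonormal frames, the curvature of a Ricci flow satisfies $\partial_tR=\Delta R+Q(R)$, where $Q$ is quadratic and $\scal Q(R)=2|\Ric(R)|^2$ \cite{Ham86}. For each set $\mathcal S$ in Definition \ref{def:curv}, the cone
\[
\cone_{\mathcal S}=\{R:\ R(\omega,\bar\omega)\ge0\text{ for all }\omega\in\mathcal S\}
\]
is preserved by the ordinary differential equation $\dot R=Q(R)$. See \cite{Ham86,BS,Ngu}, or \cite{Wil} for all four cases at once.

\section{An Estimate for the Ricci--DeTurck Flow}

In this section and the next, constants depend only on $M,\hat g,\alpha,\Lambda$ and on the order of differentiation.

\begin{proposition}\label{prop:apriori}
There is $T\in(0,1]$ with the following property. For every smooth $\Lambda$-controlled metric $g_0$, the solution of \eqref{RDT} with $g(0)=g_0$ exists on $[0,T]$. It satisfies \eqref{space} and \eqref{time}, and
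\begin{equation}\label{basic}
(2\Lambda)^{-1}\hat g\le g(t)\le2\Lambda\hat g,\qquad|g(t)-g_0|\le Ct^{\frac\alpha2},\qquad|\Rm(g(t))|\le Ct^{\frac\alpha2-1}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the gradient.} Fix $r\in(0,1]$. Mollifying $g_0$ at scale $r$ in charts and using a partition of unity, we obtain a smooth, time-independent tensor $b$ with
\[
|b-g_0|+r|\hn b|+r^2|\hn^2b|\le Cr^\alpha .
\]
Put $u=g-b$ and
\[
F=|u|^2+\frac t{4\Lambda}|\hn g|^2 .
\]
Suppose for the moment that $(2\Lambda)^{-1}\hat g\le g\le2\Lambda\hat g$. Every tensor $V$ then satisfies $L|V|^2\le2|V||LV|-\Lambda^{-1}|\hn V|^2$. Equation \eqref{RDT} and its first derivative give
\[
|Lu|\le C(|\hn g|^2+r^{\alpha-2}),\qquad|L\hn g|\le C(1+|\hn g|^3+|\hn g||\hn^2g|).
\]
Since $|\hn u|^2\ge\frac12|\hn g|^2-Cr^{2\alpha-2}$, Young's inequality yields
\begin{align*}
L|u|^2&\le\Big(C|u|-\frac1{2\Lambda}\Big)|\hn g|^2+r^{-2}|u|^2+Cr^{2\alpha-2},\\
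L|\hn g|^2&\le C(1+|\hn g|^4).
\end{align*}
Hence, for $t\le r^2$,
\begin{equation}\label{LF}
LF\le\Big(C\sqrt F+CF-\frac1{4\Lambda}\Big)|\hn g|^2+r^{-2}F+Cr^{2\alpha-2}.
\end{equation}

Choose $\theta\in(0,(4\Lambda)^{-2})$ so that the bracket is negative when $F\le\theta$. Take $r$ so small that $|b-g_0|\le(4\Lambda)^{-1}$. Then $F\le\theta$ implies $|g-g_0|\le(2\Lambda)^{-1}$, and hence the bounds on $g$ that we assumed.

Initially $F\le Cr^{2\alpha}$. As long as $F\le\theta$ and $t\le r^2$, the maximum principle applied to \eqref{LF} gives $F\le C'r^{2\alpha}$. Choose $T$ so that every $r\le\sqrt T$ is small in the sense above and satisfies $C'r^{2\alpha}<\theta$. By continuity, $F\le C'r^{2\alpha}$ at all times $t\le r^2$ at which the solution exists. Given such a time $t\in(0,T]$, we take $r=\sqrt t$ and find
\begin{equation}\label{grad}
|g(t)-g_0|+\sqrt t\,|\hn g(t)|\le Ct^{\frac\alpha2}.
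\end{equation}

\emph{Step 2: higher derivatives.} Decrease $T$ so that each point is the centre of a coordinate ball of radius $\sqrt T$ in the fixed atlas. Given $(x_0,t_0)$ with $0<t_0\le T$ in the domain of the solution, put $r=\sqrt{t_0}$ and
\[
v(y,s)=r^{-\alpha}\big(g(x_0+ry,r^2s)-g_0(x_0)\big),\qquad|y|<1,\quad\tfrac12\le s\le1 .
\]
By \eqref{grad} and the H\"older bound for $g_0$, we have $|v|+|Dv|\le C$.

In coordinates, \eqref{RDT} reads $\partial_tg-g^{ij}\partial_i\partial_jg=\mathcal Q(x,g,\partial g)$, where $\mathcal Q$ is smooth and is a polynomial of degree two in $\partial g$. So $\partial_sv-a^{ij}(v)D_iD_jv=\phi(y,v,Dv)$, where
\[
a(v)=(g_0(x_0)+r^\alpha v)^{-1},\qquad\phi(y,v,p)=r^{2-\alpha}\mathcal Q\big(x_0+ry,\,g_0(x_0)+r^\alpha v,\,r^{\alpha-1}p\big).
\]
On the relevant range, $a$ is uniformly positive, and $a$, $\phi$ and all their derivatives are bounded independently of $r$.

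We apply (F2) to each component of $v$. It gives a H\"older bound first for $v$, then for $Dv$, and then by induction for all derivatives. Thus $|D^mv(0,1)|\le C_m$, which is \eqref{space} at $(x_0,t_0)$. The bound \eqref{time} and the curvature bound follow. These estimates show that the solution extends smoothly to the end of any interval $[0,\tau)\subset[0,T]$ on which it exists. By (F1) it therefore exists on $[0,T]$.
\end{proof}

\section{Ricci Flow from a H\"older Continuous Metric}

Let $g_0^j$ be smooth $\Lambda$-controlled metrics converging uniformly to $g_0$. Let $\bar g^j(t)$, $t\in[0,T]$, be the corresponding solutions of \eqref{RDT}. By Proposition \ref{prop:apriori} and the Arzel\`a--Ascoli theorem, a subsequence converges smoothly on compact subsets of $M\times(0,T]$. The limit $\bar g$ solves \eqref{RDT} and satisfies \eqref{space}, \eqref{time} and \eqref{basic}. In particular $\bar g(t)\to g_0$ uniformly as $t\to0$.

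Let $W$ be the DeTurck vector field of $\bar g$. Define diffeomorphisms $\psi_t$ and a smooth Ricci flow $g(t)$, for $0<t\le T$, by
\begin{equation}\label{gauge}
\partial_t\psi_t=-W(\psi_t,t),\qquad\psi_T=\id,\qquad g(t)=\psi_t^*\bar g(t).
\end{equation}

\begin{proposition}\label{prop:exist}
As $t\to0$, the maps $\psi_t$ converge in $C^1$ to a $C^{1,\alpha}$ diffeomorphism $\psi$, and $g(t)\to\psi^*g_0$ uniformly. The flow $g$ is uniformly positive and satisfies \eqref{space} and \eqref{time}.
\end{proposition}

\begin{proof}
To avoid changing charts, embed $M$ in a Euclidean space. Regard $W$ as a vector-valued function and $\bar g$ as a matrix-valued function, and extend both using a fixed tubular neighbourhood and cutoff. The extensions satisfy
\[
|D^pW|\le Ct^{\frac{\alpha-1-p}2}\quad(p\ge0),\qquad|D^p\bar g|\le Ct^{\frac{\alpha-p}2}\quad(p\ge1).
\]
Let $\Psi_t$ be the flow of the extended field $-W$ with $\Psi_T=\id$. It restricts to $\psi_t$ on $M$. We have $\partial_tD\Psi=-DW(\Psi)D\Psi$, and the bound $|DW|\le Ct^{\alpha/2-1}$ is integrable. So Gr\"onwall's lemma gives
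\[
|D\Psi|+|(D\Psi)^{-1}|\le C,\qquad|\partial_tD\Psi|\le Ct^{\frac\alpha2-1}.
\]

Let $m\ge2$, and assume that $|D^i\Psi|\le Ct^{(1-i)/2}$ for $1\le i<m$. By the chain rule,
\begin{align*}
|\partial_tD^m\Psi|&\le|DW||D^m\Psi|+C\sum_{p=2}^m\ \sum_{\substack{i_1+\dots+i_p=m\\ i_1,\dots,i_p\ge1}}|D^pW||D^{i_1}\Psi|\cdots|D^{i_p}\Psi|\\
&\le Ct^{\frac\alpha2-1}|D^m\Psi|+Ct^{\frac{\alpha-1-m}2}.
\end{align*}
Here $D^m\Psi_T=0$, and the last exponent is less than $-1$. Integrating backwards from $T$, we obtain
\[
|D^m\Psi|\le Ct^{\frac{\alpha+1-m}2},\qquad|\partial_tD^m\Psi|\le Ct^{\frac{\alpha-1-m}2}.
\]
This closes the induction and shows that $D\Psi$ satisfies \eqref{space} and \eqref{time}.

Since $|W|$ is integrable in time, Lemma \ref{lem:holder} shows that $\psi_t$ converges in $C^1$ to a $C^{1,\alpha}$ map $\psi$. The $\psi_t$ are uniformly bi-Lipschitz and surjective, so $\psi$ is a diffeomorphism. It follows that $g(t)\to\psi^*g_0$.

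The chain rule also gives $|D^m(\bar g\circ\Psi)|\le Ct^{(\alpha-m)/2}$ for $m\ge1$. Thus each factor of $g=(D\Psi)^{\top}(\bar g\circ\Psi)D\Psi$, restricted to $M$, satisfies \eqref{space}. Hence so does $g$. It is uniformly positive because $(D\Psi)^{-1}$ is bounded, and \eqref{time} follows from the Ricci flow equation.
\end{proof}

\section{Uniqueness via the Harmonic Map Heat Flow}

\begin{lemma}\label{lem:bochner}
There are positive constants $\theta,c,C$, depending only on $n$, with the following property. Let $(N,g'(t))$ and $(M,g(t))$ be $n$-dimensional Ricci flows, and let $f:N\to M$ be a harmonic map heat flow, all with the regularity in \textup{(F3)}. Put $h=f^*g-g'$ and $\kappa(t)=\sup|\Rm(g)|+\sup|\Rm(g')|$. Then, wherever $|h|\le\theta$,
\begin{equation}\label{bochner}
(\partial_t-\Delta)|h|^2\le-c|\partial_tf|^2+C\kappa|h|^2 .
\end{equation}
Here norms and derivatives are taken with respect to $g'(t)$ and $g(t)$.
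\end{lemma}

\begin{proof}
At a given point choose a $g'$-orthonormal basis $e_i$ diagonalizing $h$, with eigenvalues $h_i$. Write $f_i=df(e_i)$ and $f_{ij}=\nabla df(e_i,e_j)$. Let $R$ and $R'$ denote the curvatures of $g$ and $g'$. The Ricci identity gives
\[
\langle\Delta f_i,f_j\rangle=\langle\nabla_i\partial_tf,f_j\rangle+\sum_kR'_{ik}\langle f_k,f_j\rangle-\sum_kR(f_i,f_k,f_j,f_k).
\]
Together with the two Ricci flow equations, this yields
\begin{align*}
(\partial_t-\Delta)h_{ij}={}&-2\sum_k\langle f_{ik},f_{jk}\rangle-\sum_k(R'_{ik}h_{kj}+R'_{jk}h_{ik})\\
&+2\sum_kR(f_i,f_k,f_j,f_k)-2\Ric_g(f_i,f_j).
\end{align*}
This standard formula (compare \cite[Lemma 3.1]{FLS}) involves only three spatial derivatives of $f$ and two of $g'$.

Suppose that $|h|\le\frac12$. The vectors $f_k/\sqrt{1+h_k}$ form an orthonormal basis, so the second line equals
\[
2\sum_k\frac{h_k}{1+h_k}R(f_i,f_k,f_j,f_k).
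\]
Thus the curvature terms are bounded by $C\kappa|h|$. The time dependence of the norm contributes at most $C\kappa|h|^2$ to $\partial_t|h|^2$, and so
\[
(\partial_t-\Delta)|h|^2\le-2|\nabla h|^2+C|h||\nabla df|^2+C\kappa|h|^2 .
\]
Since $f_{ij}=f_{ji}$, we have $2\langle f_{ij},f_k\rangle=\nabla_ih_{jk}+\nabla_jh_{ik}-\nabla_kh_{ij}$. Hence $|\partial_tf|^2\le n|\nabla df|^2\le C|\nabla h|^2$, and \eqref{bochner} follows for small $\theta\le\frac12$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $g$ be a flow given by Proposition \ref{prop:exist}, continued smoothly to its maximal interval $[0,T^*)$. Let $g'\in\X(N\times[0,T'])$ be a Ricci flow on a closed manifold $N$, with $k\ge2$. Let $\varphi:N\to M$ be a $C^1$ diffeomorphism with $g'(0)=\varphi^*g(0)$. Then $T'<T^*$, the map $\varphi$ is a $C^{k+1}$ diffeomorphism, and $g'(t)=\varphi^*g(t)$ for all $t\in[0,T']$.
\end{proposition}

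\begin{proof}
Fix $\tau\in(0,T']$ with $\tau<T^*$. On $[0,\tau]$ both families of metrics are continuous, and hence uniformly equivalent to fixed metrics. Moreover,
\[
\kappa(t)\le C\big(t^{\frac\alpha2-1}+t^{\frac\beta2-1}\big)
\]
is integrable. In this proof, constants may depend on the flows and on $\tau$, but not on $\eps$.

Given a small $\eps>0$, choose a time $s\in(0,\min\{\eps,\tau\})$ and a smooth diffeomorphism $f(s):N\to M$ so that $f(s)$ is $\eps$-close to $\varphi$ in $C^1$ and $|f(s)^*g(s)-g'(s)|\le\eps$. Run the harmonic map heat flow from time $s$. As long as $|h|\le\theta$, the maximum principle and \eqref{bochner} give
\begin{equation}\label{hsmall}
|h|^2\le\eps^2\exp\Big(C\int_0^\tau\kappa\,dt\Big)\le C\eps^2 .
\end{equation}
For small $\eps$, the bound $|h|\le\theta$ therefore persists. It controls $|df|$, so by (F3) the flow exists on $[s,\tau]$. Each $f(t)$ is a local diffeomorphism, hence a covering map. The number of sheets is constant in $t$, so $f(t)$ is a diffeomorphism. By \eqref{hsmall}, $f(\tau)$ is $(1+C\eps)$-bi-Lipschitz from $g'(\tau)$ to $g(\tau)$.

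Next we integrate \eqref{bochner} over $N\times[s,\tau]$. The time derivative of the volume form is bounded by $C\kappa$ times the volume form, so \eqref{hsmall} gives
\[
\int_s^\tau\!\!\int_N|\partial_tf|^2\,d\mu\,dt\le C\eps^2 .
\]
By the Cauchy--Schwarz inequality, $f(\tau)$ is within $C\eps$ of $f(s)$ in $L^2$. Thus $f(\tau)\to\varphi$ in $L^2$ as $\eps\to0$. The convergence is uniform, since these maps are uniformly Lipschitz. It follows that $\varphi:(N,g'(\tau))\to(M,g(\tau))$ preserves distances. As $\varphi$ is $C^1$, this means that $g'(\tau)=\varphi^*g(\tau)$.

For a smooth function $y$ on $M$, the function $y\circ\varphi$ is now a $C^1$ weak solution of
\[
\Delta_{g'(\tau)}(y\circ\varphi)=(\Delta_{g(\tau)}y)\circ\varphi .
\]
Since $g'(\tau)\in C^{k,\gamma}$, repeated use of elliptic regularity gives $\varphi\in C^{k+1,\gamma}$.

Finally, if $T^*\le T'$, then the curvature of $g$ would stay bounded as $t\to T^*$, because that of $g'$ does. This contradicts (F1).
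\end{proof}

\section{Proof of the Main Theorems}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Main Theorem 1]
Sufficiently fine mollifications of $g_0$ are $C\Lambda$-controlled, with $C=C(M,\hat g,\alpha)$, and they converge uniformly to $g_0$. Apply Proposition \ref{prop:exist} and then Lemma \ref{lem:holder}.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
Let $(g,\psi)$ be the solution just constructed, continued to its maximal interval. By Proposition \ref{prop:unique}, the maps $\varphi^i=\psi^{-1}\circ\psi^i$ are $C^{k+1}$ diffeomorphisms, and $g^i(t)=(\varphi^i)^*g(t)$ on $[0,T']$. Now $\varphi=(\varphi^1)^{-1}\circ\varphi^2$.
\end{proof}

From now on $M$ has boundary, and $\Theta$ denotes the reflection of $\tilde M$.

\begin{proof}[Proof of Main Theorem 3]
The double $\tilde g_0$ is continuous, and it is smooth up to the boundary on each half. So it is Lipschitz and $C\Lambda$-controlled. In Section 4, take for $g_0^j$ the averages of mollifications of $\tilde g_0$ with their reflections.

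By uniqueness in (F1), each $\bar g^j$ is $\Theta$-invariant. Hence so are $\bar g$ and $W$. Therefore $W$ is tangent to $\partial M$, and the maps $\psi_t$ and $\psi$ commute with $\Theta$ and carry $M$ onto itself. Thus $\Theta$ is an isometry of the smooth metric $g(t)$ for $t>0$, and its fixed point set $\partial M$ is totally geodesic. We finish by restricting $g$ and $\psi$ to $M$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $\psi:(M,g')\to(M,g'')$ be a $C^1$ isometry between continuous metrics. Form the doubles of the source and the target using collars adapted to $g'$ and $g''$ respectively. Then the double of $\psi$ is a $C^1$ isometry.
\end{lemma}

\begin{proof}
Write $\psi=(\psi^x,\psi^r)$ in the collars. At $r=0$ we have $\psi^r=0$. We also have $\partial_r\psi^x=0$ there, because $d\psi$ preserves the normal line. So the odd extension of $\psi^r$ and the even extension of $\psi^x$ are both $C^1$.
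\end{proof}

\begin{proof}[Proof of Main Theorem 4]
The double of $g^i(0)$ is continuous, so the fixed collar is adapted to $g^i(0)$. By Lemma \ref{lem:double}, the double of $\psi^i$ is a $C^1$ diffeomorphism. Apply Main Theorem 2 on $\tilde M$.
\end{proof}

\subsection{Preservation of curvature conditions}

Let $I$ be the curvature tensor of the unit sphere. Throughout this subsection, $\cone$ is a closed convex $O(n)$-invariant cone of algebraic curvature tensors which contains $I$ in its interior and is preserved by $\dot R=Q(R)$.

\begin{lemma}\label{lem:L2}
There is a constant $a=a(n,\cone)>0$ with the following property. Let $g(t)$, $t\in[0,\tau]$, be a smooth Ricci flow on a closed manifold. Let $\kappa$ be a continuous integrable function on $(0,\tau]$ with $\kappa\ge1+\sup|\Rm|$. For $\delta_0\in[0,1]$, put
\[
\delta(t)=\delta_0\exp\Big(-a\int_0^t\kappa\Big),\qquad E(t)=\int\dist\big(\Rm-\delta(t)I,\cone\big)^2\,d\mu_{g(t)} .
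\]
Then $E(t)\le E(0)\exp\big(a\int_0^t\kappa\big)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the nearest point projection onto $\cone$, and put $P(S)=S-\pi S$. As for any closed convex cone, $P$ is Lipschitz and monotone, the function $|P|^2$ is $C^1$ with gradient $2P$, and $|\pi S|\le|S|$. Moreover,
\[
\langle P(S),X-\pi S\rangle\le0\qquad\text{for all }X\in\cone .
\]
We use this inequality twice. First let $X$ move along the solution of $\dot X=Q(X)$ starting at $\pi S$. Then, if $P(S)\ne0$, take $X=\pi S+I+cP(S)/|P(S)|$, where $c>0$ is the radius of a closed ball about $I$ contained in $\cone$. We obtain
\begin{equation}\label{normal}
\langle P(S),Q(\pi S)\rangle\le0,\qquad\langle P(S),I\rangle\le-c|P(S)| .
\end{equation}

Now let $R=\Rm$, $S=R-\delta I$ and $P=P(S)$, in evolving orthonormal frames. The section $P$ is Lipschitz. Monotonicity, applied in a parallel frame along a curve, gives $\langle\nabla P,\nabla S\rangle\ge0$ almost everywhere. Hence $\int\langle P,\Delta S\rangle\,d\mu\le0$.

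Since $Q$ is quadratic and $R-\pi S=P+\delta I$, we have $|Q(R)-Q(\pi S)|\le C\kappa(|P|+\delta)$. Using \eqref{normal} and $\delta'=-a\kappa\delta$, we get
\[
\langle P,Q(R)-\delta'I\rangle\le C\kappa|P|^2+(C-ac)\kappa\delta|P|\le C\kappa|P|^2
\]
as soon as $a\ge C/c$. Therefore, by (F4),
\[
E'=\int\Big(2\langle P,\Delta S+Q(R)-\delta'I\rangle-\scal\,|P|^2\Big)d\mu\le C''\kappa E ,
\]
where $C''$ does not depend on $a$. Choose $a\ge C''$ as well, and integrate.
\end{proof}

Along the boundary of $(M,g_0)$, let $\nu$ be the inward unit normal. Extend $A$ by $A(\nu,\cdot)=0$, and define the algebraic curvature tensor
\[
B_{ijkl}=\nu_i\nu_kA_{jl}+\nu_j\nu_lA_{ik}-\nu_j\nu_kA_{il}-\nu_i\nu_lA_{jk}.
\]

\begin{theorem}\label{thm:cone}
Suppose that $B\in\cone$ on $\partial M$, and that $\Rm(g_0)-\delta_0I\in\cone$ on $M$ for some $\delta_0\in(0,1]$. Then for every canonical solution and every $t>0$ there is $\delta>0$ with $\Rm(g(t))-\delta I\in\cone$.
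\end{theorem}

\begin{proof}
Form the double using the normal geodesic collar, in which $g_0=dr^2+q_r$ and $\partial_rq_r|_{r=0}=-2A$. By Lemma \ref{lem:double} and Proposition \ref{prop:unique}, the double of any canonical solution is isometric at each time to any flow that Section 4 produces on this double, continued to its maximal interval. So it suffices to treat one such flow, and we may choose the approximating metrics.

Let $\rho$ be a smooth, even, convex function with $\rho(r)=|r|$ for $|r|\ge1$, and put $\rho_\eps(r)=\eps\rho(r/\eps)$. On $\{|r|\le\eps\}$ we have
\[
0\le\rho_\eps\le\eps,\qquad|\rho_\eps'|\le1,\qquad0\le\rho_\eps''\le C/\eps .
\]
Define $g_\eps=dr^2+q_{\rho_\eps(r)}$ on this strip, and $g_\eps=\tilde g_0$ elsewhere. These metrics are smooth and uniformly Lipschitz, and they converge uniformly to $\tilde g_0$. In particular they are $\Lambda$-controlled for a fixed $\Lambda$ when $\eps$ is small.

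In collar coordinates on the strip, the first and second derivatives of $g_\eps$ are bounded independently of $\eps$, with the single exception of
\[
\partial_r^2g_\eps=-2\rho_\eps''A+O(1).
\]
The coordinate formula
\[
R_{ijkl}=\tfrac12(\partial_j\partial_kg_{il}+\partial_i\partial_lg_{jk}-\partial_i\partial_kg_{jl}-\partial_j\partial_lg_{ik})+g^{-1}*\partial g*\partial g
\]
therefore gives
\[
\Rm(g_\eps)(x,r)=\rho_\eps''(r)B(x)+O(1).
\]
As matrices, $g_\eps(x,r)=g_0(x,0)+O(\eps)$. So the two tangent spaces are identified by a linear isometry with matrix $\id+O(\eps)$. This identification changes $\rho_\eps''B$ only by $O(1)$. Since $\rho_\eps''B\in\cone$, the distance from $\Rm(g_\eps)-\delta_0I$ to $\cone$ is bounded on the strip. It vanishes off the strip, and hence
\[
\int_{\tilde M}\dist\big(\Rm(g_\eps)-\delta_0I,\cone\big)^2\,d\mu_{g_\eps}\le C\eps .
\]

Let $\bar g_\eps(t)$, $t\in[0,T]$, be the solution of \eqref{RDT} starting at $g_\eps$. At each time it is isometric to the smooth Ricci flow starting at $g_\eps$. By \eqref{basic}, Lemma \ref{lem:L2} applies with $\kappa(t)=Ct^{\alpha/2-1}$, independently of $\eps$. Thus there is a positive function $\delta(t)$, independent of $\eps$, such that
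\[
\int_{\tilde M}\dist\big(\Rm(\bar g_\eps(t))-\delta(t)I,\cone\big)^2\,d\mu_{\bar g_\eps(t)}\le C\eps\qquad(0<t\le T).
\]
Pass to a smooth subsequential limit $\bar g$ as in Section 4. Then $\Rm(\bar g(t))-\delta(t)I\in\cone$, and the same holds for the isometric metric $g(t)$ in \eqref{gauge}. For times beyond $T$, apply Lemma \ref{lem:L2} to the smooth flow starting at $g(T)$, for which $E$ vanishes initially.
\end{proof}

\begin{proof}[Proof of Main Theorem 5]
Take $\cone=\cone_{\mathcal S}$ in cases (a) and (b), and $\cone=\{\scal\ge0\}$ in case (c). These cones contain $I$ in their interiors, and they are preserved by $\dot R=Q(R)$ by (F4). The unit vectors of $\mathcal S$ form a compact set, and $M$ is compact. So each strict curvature condition is equivalent to $\Rm-\delta I\in\cone$ for some $\delta>0$. By Theorem \ref{thm:cone}, it remains to check that $B\in\cone$.

The definition of $B$ gives
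\[
\scal B=2\operatorname{tr}A,\qquad B(\omega,\bar\omega)=A(v,\bar v),
\]
where $v=\iota_\nu\omega$ is a complex vector tangent to $\partial M$. These identities settle (c) and (a).

In case (b), $\omega=z\wedge w$ with $z,w$ spanning a totally isotropic plane. The vector $v=g_0(\nu,z)w-g_0(\nu,w)z$ lies in that plane, so $g_0(v,v)=0$. Thus $v=x+iy$, where $x$ and $y$ are real, tangent to $\partial M$, orthogonal and of equal length. By two-convexity, $A(v,\bar v)=A(x,x)+A(y,y)\ge0$.
\end{proof}

\end{document}
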